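\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Nj}{\mathfrak{Nj}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\ac}{\textup{!`}}
\newcommand{\ot}{\otimes}
\newcommand{\oH}{\otimes_{\mathrm{H}}}
\newcommand{\cc}{\circledcirc}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sN}{\mathsf{N}}
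\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\PreLie}{\mathrm{PreLie}}
\newcommand{\Zinb}{\mathrm{Zinb}}
\newcommand{\Leib}{\mathrm{Leib}}
\newcommand{\Dias}{\mathrm{Dias}}
\newcommand{\Dend}{\mathrm{Dend}}

\begin{document}

\title[Homotopy Nijenhuis algebras over an operad]{Minimal models for Nijenhuis algebras over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Wang, Zhang and Zhou determined the minimal models of the operads for Nijenhuis Lie algebras and Nijenhuis associative algebras. We extend their differential graded (=dg) operad to Nijenhuis algebras over an arbitrary reduced operad $\calP$ and compute its homology. In arity $n$ this homology is a free module over a polynomial ring in $n$ variables, generated by the homology of the derived dendriform splitting of $\calP$. It follows that, for a Koszul operad $\calP$, the dg operad is the minimal model of the operad for Nijenhuis $\calP$-algebras if and only if the Hadamard product $\Perm\oH\calP^!$ is Koszul. This condition holds for Lie, associative, commutative, Poisson, pre-Lie, Zinbiel, Leibniz, permutative, diassociative and dendriform algebras. It fails for every nontrivial nilpotent operad, so the Koszul property of $\calP$ alone is not sufficient.
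\end{abstract}

\subjclass[2020]{18M70, 18M60, 18N40, 17B38, 17B63}
\keywords{Nijenhuis operator, minimal model, Koszul duality, Manin product, splitting of operations}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section*{Introduction}

This paper is concerned with the homotopy theory of algebras endowed with a Nijenhuis operator.

Given a bilinear operation $\mu$, a linear operator $N$ is Nijenhuis with respect to $\mu$ when
\[
\mu(Na,Nb)=N\big(\mu(Na,b)+\mu(a,Nb)-N\mu(a,b)\big).
\]
The identity was first considered for the bracket of vector fields \cite{Nij51}, and later for abstract Lie algebras \cite{KM90}, associative algebras \cite{CGM00} and operations with more inputs \cite{LSZB16}. It makes sense for algebras over any operad $\calP$ without constants, and we write $\Nj(\calP)$ for the resulting operad. Its relations are not quadratic, so Koszul duality does not provide a minimal model for it.

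Song, Wang, Zhang and Zhou constructed this minimal model for $\calP=\Ass$ in \cite{SWZZ24} and for $\calP=\Lie$ in \cite[Theorem 8.2]{SWZZ25}. Their proofs use monomial orders and follow the work of Wang and Zhou \cite{WZ24} on Rota-Baxter associative algebras. More recently, Chen, Wang and Zhou \cite{CWZ26} treated Rota-Baxter Lie algebras by algebraic Morse theory, and Nijenhuis structures on truncated $L_\infty$-algebras were studied in \cite{Das26,BBZ26}. Linear bases of free Nijenhuis algebras are known in several varieties; see \cite{LG12} for associative algebras and \cite{Gub26} for Poisson algebras. To our knowledge, $\Ass$ and $\Lie$ are the only cases in which the minimal model of $\Nj(\calP)$ has been determined. They suggest that the same formula should work for every Koszul operad.

In this paper, we show that it does not, and we find exactly when it does. To each cobar resolution $\Omega\calC\to\calP$ we attach an explicit quasi-free dg operad $\Nj_\infty(\calC)$ with $\rmH_0=\Nj(\calP)$. For $\calC=\Lie^\ac$ it is the dg operad of \cite{SWZZ25}. Our main result, Theorem~\ref{Thm: main}, gives its homology without any further assumption:
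\[
\rmH_\bullet\big(\Nj_\infty(\calC)(n)\big)\cong \bfk[h_1,\dots,h_n]\ot \rmH_\bullet\big(\Omega(\Perm^*\oH\calC)(n)\big).
\]
Here $h_i$ acts by inserting $N$ in the $i$-th input, and $\Omega(\Perm^*\oH\calC)$ is a derived version of the splitting of operations that turns Lie algebras into pre-Lie algebras and associative algebras into dendriform algebras \cite{Val08,BBGN13}. For a Koszul operad $\calP$ we deduce that
\[
\Nj_\infty(\calP^\ac)\text{ is the minimal model of }\Nj(\calP)
\quad\Longleftrightarrow\quad
\Perm\oH\calP^!\text{ is Koszul}.
\]
Thus the main theorem of \cite{SWZZ25} is equivalent to the Koszul property of the pre-Lie operad \cite{CL01}. We then prove three sufficient conditions, which together with a theorem of Vallette cover the ten classical operads listed in the abstract. In the other direction, we show that the criterion fails for all nontrivial nilpotent operads, some of which are Koszul.

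When the criterion fails, $\Nj_\infty(\calP^\ac)$ is still the minimal model of the dg operad $\Nj(\Omega\calP^\ac)$. In that case we prove that $\Nj(\calP)$ itself requires generators of a new kind, but we do not determine all of them.

The paper has three parts.

Part~\ref{Part1} (Sections~\ref{Sec: notations}-\ref{Sec: trees}) fixes the notation for convolution products and describes the splitting of operations in terms of trees.

Part~\ref{Part2} (Sections~\ref{Sec: operad}-\ref{Sec: minimal}) contains the main result. Section~\ref{Sec: operad} describes $\Nj(\calP)$ by commutative rings attached to trees. Section~\ref{Sec: dg operad} constructs $\Nj_\infty(\calC)$, starting from the classical observation \cite{KM90} that a Nijenhuis operator trivializes a pencil of structures. Section~\ref{Sec: minimal} computes its homology, using a monomial basis modelled on that of Feichtner and Yuzvinsky \cite{FY04}.

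Part~\ref{Part3} (Sections~\ref{Sec: sufficient}-\ref{Sec: nilpotent}) applies the criterion. Section~\ref{Sec: sufficient} proves the sufficient conditions, and Section~\ref{Sec: nilpotent} gives the counterexamples.

\part{Preliminaries}\label{Part1}

\section{Notations}\label{Sec: notations}

We work over a field $\bfk$ of characteristic $0$, with homological grading and the Koszul sign rule. Our reference for operads is \cite{LV12}. We evaluate $\bbS$-modules on arbitrary finite sets. The bar and cobar constructions are denoted by $\rmB$ and $\Omega$, and the aritywise tensor product by $\oH$.

An operad or cooperad is called reduced if it is $0$ in arity $0$ and $\bfk\,\id$ in arity $1$; an overline then denotes its part of arity at least $2$. Throughout, $\calP$ is a reduced operad concentrated in degree $0$, with finite-dimensional components.

\begin{defn}
A resolving cooperad for $\calP$ is a reduced dg cooperad $\calC$, with $\overline{\calC}$ concentrated in positive degrees, together with a quasi-isomorphism $\Omega\calC\to\calP$.
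\end{defn}

One can always take $\calC=\rmB\calP$. If $\calP$ is Koszul, one can take $\calC=\calP^\ac$, which has zero differential. We fix a resolving cooperad $\calC$ and put $E=s^{-1}\overline{\calC}$.

As in \cite{DCV13,SWZZ25}, a quasi-free dg operad is minimal if its differential is decomposable and its generators can be arranged in successive stages so that the differential of each stage involves only earlier ones. A minimal model is a surjective quasi-isomorphism from such a dg operad.

We shall use the following convolution products; see \cite{DSV16}. Let $\calO$ be a graded operad with $\calO(0)=0$ and set
\[
\mathfrak g=\prod_{n\geqslant1}\Hom_{\bbS_n}(\calC(n),\calO(n)).
\]
Let $\one\in\mathfrak g$ send $\id$ to $\id$ and vanish on $\overline{\calC}$. For $f,\varphi\in\mathfrak g$ with $|\varphi|=0$, let $f\cc\varphi$ be the composite
\[
\calC\longrightarrow\calC\circ\calC\xrightarrow{\,f\circ\varphi\,}\calO\circ\calO\longrightarrow\calO .
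\]
For $x\in\mathfrak g$, let $f\cc(\varphi;x)$ be the sum of all terms obtained from it by replacing exactly one occurrence of $\varphi$ by $x$. Put $f\star x=f\cc(\one;x)$, so that $\one\star x=x$. The product $\cc$ is associative, and linearizing its associativity gives
\begin{equation}\label{Eq: convolution}
(f\cc\varphi)\star x=f\cc(\varphi;\varphi\star x),\qquad
(f\star x)\cc\varphi=f\cc(\varphi;x\cc\varphi).
\end{equation}
The product $\star$ is pre-Lie. In particular,
\begin{equation}\label{Eq: odd}
(f\star x)\star x=f\star(x\star x)\quad\text{if }|x|\text{ is odd}.
\end{equation}
If $\partial$ is a derivation of $\calO$ of degree $-1$, put $Df=\partial f-(-1)^{|f|}fd_\calC$. Then $D\one=0$ and $D^2f=\partial^2f$. Moreover $D$ is a derivation of $\star$, and
\[
D(f\cc\varphi)=Df\cc\varphi+(-1)^{|f|}f\cc(\varphi;D\varphi).
\]

\section{Trees and the splitting of operations}\label{Sec: trees}

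In this section, we write the cobar construction with coefficients and recall how the splitting of operations fits into this language.

A tree is a rooted nonplanar tree with labelled leaves in which every vertex has at least two inputs. We draw the root at the bottom. A node is a vertex or a leaf, and we identify each edge with the node at its upper end. The set of nodes immediately above a vertex $v$ is denoted by $\inp(v)$, and the lowest vertex by $o$. For a vertex $w\neq o$, let $T/w$ be obtained by contracting the edge below $w$. Its nodes are the nodes of $T$ other than $w$.

With $E(T)=\bigotimes_vE(\inp(v))$, we have $\Omega\calC(n)=\bigoplus_TE(T)$, the sum being over trees with leaves $1,\dots,n$. The differential is the sum of the internal differentials of the $E(T)$ and of maps $d_{T,w}\colon E(T/w)\to E(T)$.

\begin{defn}
A coefficient system $F$ in arity $n$ consists of vector spaces $F_T$ and linear maps $F_{T/w}\to F_T$ such that the two composites $F_{T/w/w'}\to F_T$ always agree. We denote by $\Omega\calC[F]$ the complex $\bigoplus_TE(T)\ot F_T$, in which $d_{T,w}$ is tensored with the map $F_{T/w}\to F_T$.
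\end{defn}

A choice on $T$ is a function $c$ that selects an element $c(v)\in\inp(v)$ for each vertex $v$. Let $\Ch(T)$ be the set of choices. Starting from a node $e$ and following $c$ upwards, one arrives at a leaf $\ell_c(e)$. There is a unique map $\Ch(T)\to\Ch(T/w)$ that preserves $\ell_c(e)$ for all $e\neq w$. By pullback, the spaces of functions $\bfk^{\Ch(T)}$ form a coefficient system $\bfk^{\Ch}$.

The operad $\Perm$ has $\Perm(J)=\bfk J$, and its composition follows the selected inputs. Hence $\Perm(T)$ has basis $\Ch(T)$, and its partial compositions are the maps $\Ch(T)\to\Ch(T/w)$. Writing $\Perm^*$ for the dual cooperad, we obtain
\begin{equation}\label{Eq: M}
\calM:=\Omega(\Perm^*\oH\calC),\qquad \calM(n)=\Omega\calC[\bfk^{\Ch}].
\end{equation}
We put $\pre\calP=\rmH_0(\calM)$. In this operad every operation of $\calP$ is split into a sum of operations indexed by its inputs. For a binary quadratic operad it is the Manin black product $\PreLie\bullet\calP$; see \cite{Val08,BBGN13}. For instance, $\pre\Lie=\PreLie$, $\pre\Ass=\Dend$ and $\pre\Com=\Zinb$.

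\begin{lem}\label{Lem: Koszul}
Let $\calP$ be Koszul and $\calC=\calP^\ac$. Then $\rmH_{>0}(\calM)=0$ if and only if $\Perm\oH\calP^!$ is Koszul.
\end{lem}

\begin{proof}
Grade $\Perm\oH\calP^!$ by the number of generators in $\calP^!$, and call this number the length. Elements of length one generate the operad. Up to suspensions, $\calM$ is the linear dual of its bar construction, and the degree of an element of $\calM$ is its length minus its number of vertices. So the vanishing of $\rmH_{>0}(\calM)$ says that the bar homology is concentrated on the diagonal, which is the Koszul property.
\end{proof}

\part{Nijenhuis algebras over an operad}\label{Part2}

\section{The operad for Nijenhuis $\calP$-algebras}\label{Sec: operad}

In this section, we define $\Nj(\calP)$ and describe $\Nj(\Omega\calC)$ by a coefficient system.

Let $N$ be a unary operation of degree $0$. On operations of arity $p$, let $h_0$ be composition with $N$ at the output and $h_i$ composition with $N$ at the $i$-th input. These operators commute. The torsion of an operation $\mu$ of arity $p$ is
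\[
\tau(\mu)=(h_1-h_0)\cdots(h_p-h_0)\,\mu .
\]
For $p=2$, the equation $\tau(\mu)=0$ is the identity displayed in the Introduction.

\begin{defn}
For a reduced dg operad $\calQ$, let $\Nj(\calQ)$ be the quotient of the coproduct $\calQ\sqcup\bfk[N]$ by the ideal generated by all $\tau(\mu)$ with $\mu\in\overline{\calQ}$. It is graded by the number of occurrences of $N$, which we call the weight.
\end{defn}

Put $A=\bfk[h_1,\dots,h_n]$. For a tree $T$ with leaves $1,\dots,n$, take one variable $h_e$ for each node $e$ and define the graded $A$-algebra
\[
R_T=\bfk[h_e]\big/(t_v)_v,\qquad t_v=\prod_{e\in\inp(v)}(h_e-h_v).
\]

\begin{lem}\label{Lem: R}
\begin{enumerate}[(i)]
\item The $t_v$ form a regular sequence, and $R_T$ is a free $A$-module of rank $|\Ch(T)|=\prod_v|\inp(v)|$.
\item The map $R_T\to A^{\Ch(T)}$ given by $h_e\mapsto(h_{\ell_c(e)})_c$ is injective. It becomes bijective after any base change from $A$ to a field in which $h_1,\dots,h_n$ have distinct images.
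\item Let $Z$ be a set of nodes strictly above $v$ that meets every path from $v$ up to a leaf. For any integers $b_e\geqslant1$,
\begin{equation}\label{Eq: cut}
\prod_{e\in Z}(h_e^{b_e}-h_v^{b_e})=0\quad\text{in }R_T.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin the variables $h_v$ to $A$ one at a time, from the top of the tree to the bottom. Up to sign, $t_v$ is monic of degree $|\inp(v)|$ in the new variable. This proves (i).

Now work over a field as in (ii). By induction, the algebra built before adjoining $h_v$ is a product of copies of the field, indexed by the choices at the earlier vertices. In each factor the roots of $t_v$ are the $h_{\ell_c(e)}$ with $e\in\inp(v)$, and these are distinct. The Chinese remainder theorem gives the bijectivity. Taking the fraction field of $A$ and using (i) gives the injectivity.

Finally, for each choice $c$ the chosen path from $v$ passes through some $e\in Z$, and then $\ell_c(e)=\ell_c(v)$. So (iii) follows from (ii).
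\end{proof}

By \eqref{Eq: cut}, the rule $h_e\mapsto h_e$ defines algebra maps $R_{T/w}\to R_T$. They form a coefficient system $R$.

\begin{prop}\label{Prop: strict}
It suffices to impose $\tau(\mu)=0$ for $\mu$ in a generating $\bbS$-module of $\calQ$. Moreover,
\[
\Nj(\Omega\calC)(n)=\Omega\calC[R]\qquad\text{and}\qquad \rmH_0(\Nj(\Omega\calC))=\Nj(\calP).
\]
\end{prop}

\begin{proof}
Adjoining $N$ to a free operad amounts to placing a power of $N$ on each edge of each tree. Imposing the torsion relations for the generators then replaces $\bfk[h_e]$ by $R_T$. Equation~\eqref{Eq: cut}, with $v=o$ and $Z$ the set of leaves, shows that the torsion of every composite vanishes as well. This proves the first assertion for free operads, hence for their quotients, and it proves the first equality. The degree $0$ part of $\Nj(\Omega\calC)$ is $\Nj$ of the free operad on $E_0$, and its boundaries form the ideal generated by $dE_1$. This gives the second equality.
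\end{proof}

In particular, $\Nj(\Lie)$ is the operad $\mathfrak{NjL}$ of \cite{SWZZ25}.

\section{The dg operad for homotopy Nijenhuis $\calP$-algebras}\label{Sec: dg operad}

In this section, we construct $\Nj_\infty(\calC)$ and show that it resolves $\Nj(\Omega\calC)$.

\subsection{The differential}\

Let $\calO$ be the free graded operad on $E\oplus\calC$. We denote its generators by
\[
\sm(c)\quad(c\in\overline{\calC},\ \text{degree }|c|-1),\qquad \sN(c)\quad(c\in\calC,\ \text{degree }|c|),
\]
and put $\sm(\id)=0$ and $N=\sN(\id)$. Thus $\sm$ and $\sN$ are elements of $\mathfrak g$, of degrees $-1$ and $0$. Let $L$ be the operator $x\mapsto\sN\star x$. Introduce a formal variable $\lambda$, allow elements of $\mathfrak g$ to be polynomial in $\lambda$ in each arity, and write
\[
\varphi=\lambda\one+\sN,\qquad \sm\cc\varphi=\sum_{t\geqslant0}\lambda^tB_t .
\]
The element $B_t$ vanishes in arities smaller than $t$, so the sums below are finite in each arity.

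\begin{defn}\label{Def: model}
We denote by $\Nj_\infty(\calC)$ the operad $\calO$ with the derivation $\partial$ determined by
\begin{equation}\label{Eq: differential}
D\sm=-\sm\star\sm,\qquad D\sN=-\sum_{t\geqslant0}(-L)^tB_t .
\end{equation}
We give $\sm(c)$ weight $0$, and $\sN(c)$ weight equal to the arity of $c$.
\end{defn}

A term of $L^tB_t$ consists of a generator $\sm(c)$ of some arity $p\geqslant2$, with $p-t$ generators $\sN$ above it and a chain of $t$ generators $\sN$ below it. The arities of these $p$ generators add up to the total arity. Hence $\partial$ preserves the weight. The part of weight $0$ is $\Omega\calC$. Collecting the terms in which all the $\sN$ are unary, we find for $c\in\overline{\calC}$ that
\begin{equation}\label{Eq: leading}
\partial\sN(c)=\sN(d_\calC c)-\tau(\sm(c))+(\text{terms with at least two vertices of arity}\geqslant2).
\end{equation}

\begin{prop}\label{Prop: square zero}
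We have $\partial^2=0$. If $d_\calC=0$, then $\Nj_\infty(\calC)$ is minimal.
\end{prop}

\begin{proof}
By \eqref{Eq: odd}, $D^2\sm=(\sm\star\sm)\star\sm-\sm\star(\sm\star\sm)=0$. Dividing $\sm\cc\varphi$ by $\lambda+L$ gives
\[
\sm\cc\varphi=(\lambda+L)q+\sum_t(-L)^tB_t,\qquad q=\sum_{a,b\geqslant0}\lambda^a(-L)^bB_{a+b+1}.
\]
Since $(\lambda+L)q=\varphi\star q$ and $D\varphi=D\sN$, the second equation of \eqref{Eq: differential} becomes
\begin{equation}\label{Eq: pencil}
D\varphi=\varphi\star q-\sm\cc\varphi .
\end{equation}
Apply $D$ to it:
\[
D^2\varphi=D\varphi\star q+\varphi\star Dq-D\sm\cc\varphi+\sm\cc(\varphi;D\varphi).
\]
By \eqref{Eq: convolution}, \eqref{Eq: odd} and \eqref{Eq: pencil},
\begin{align*}
D\varphi\star q&=\varphi\star(q\star q)-\sm\cc(\varphi;\varphi\star q),\\
-D\sm\cc\varphi&=\sm\cc(\varphi;\sm\cc\varphi),\\
\sm\cc(\varphi;D\varphi)&=\sm\cc(\varphi;\varphi\star q)-\sm\cc(\varphi;\sm\cc\varphi).
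\end{align*}
Therefore $D^2\sN=(\lambda+L)\Theta$, where $\Theta=Dq+q\star q$. Suppose that $\Theta\neq0$, and consider the smallest arity in which it is nonzero. There $(\lambda+L)\Theta=(\lambda+h_0)\Theta$ has positive degree in $\lambda$, whereas $D^2\sN$ does not depend on $\lambda$. So $\Theta=0$ and $D^2\sN=0$.

If $d_\calC=0$, the differential is decomposable. Order the generators by arity, with $\sm$ before $\sN$ in each arity. Then the differential of each generator involves only earlier ones.
\end{proof}

\begin{remark}
Equation~\eqref{Eq: pencil} and the equality $\Theta=0$ say that $\lambda\one+\sN$ is an $\infty$-morphism to $\sm$ from a homotopy $\calP$-structure $q$ that is polynomial in $\lambda$. For a strict binary operation $\mu$, this structure is the familiar pencil $\lambda\mu+(h_1+h_2-h_0)\mu$.
\end{remark}

\begin{exam}\label{Ex: Lie}
Let $\calC=\Lie^\ac$. After operadic suspension, $\sm$ and $\sN$ become families of symmetric operations $x_n$ $(n\geqslant2)$ and $y_n$ $(n\geqslant1)$. In the notation of shuffle braces, \eqref{Eq: differential} reads
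\[
\partial x_n=-\sum_{j=2}^{n-1}x_{n-j+1}\{x_j\},\qquad
\partial y_n=-\sum_{\substack{r_1+\cdots+r_p=n\\p\geqslant2}}\sum_{t=0}^p(-1)^t\,y_{r_1}\{\cdots\{y_{r_t}\{x_p\{y_{r_{t+1}},\dots,y_{r_p}\}\}\}\cdots\}.
\]
These are the formulas in the proof of \cite[Proposition 7.1]{SWZZ25}. Hence $\Nj_\infty(\Lie^\ac)$ is the dg operad $\mathfrak{NjL}_\infty$ of that paper.
\end{exam}

\subsection{Comparison with strict Nijenhuis operators}\

By \eqref{Eq: leading}, there is a surjective morphism of dg operads
\[
\pi\colon\Nj_\infty(\calC)\longrightarrow\Nj(\Omega\calC)
\]
that fixes $\Omega\calC$ and $N$ and sends $\sN(c)$ to $0$ for $c\in\overline{\calC}$.

\begin{prop}\label{Prop: comparison}
The morphism $\pi$ is a quasi-isomorphism. In particular, $\rmH_0(\Nj_\infty(\calC))=\Nj(\calP)$.
\end{prop}

\begin{proof}
Filter both sides by the number of vertices of arity at least $2$. This filtration is finite in each arity. For $c\in\overline{\calC}$, write $\sN(c)=\theta\,\sm(c)$ with $\theta$ a symbol of degree $1$. By \eqref{Eq: leading}, the associated graded complex of the source is
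\[
\bigoplus_TE(T)\ot\big(\bfk[h_e]\ot\Lambda(\theta_v)_v\big),\qquad d\theta_v=-t_v,
\]
where $E(T)$ carries its internal differential. The second factor is the Koszul complex of the regular sequence $(t_v)$. It resolves $R_T$, and $\pi$ induces its augmentation. The result follows from Proposition~\ref{Prop: strict}.
\end{proof}

We denote by $\rho\colon\Nj_\infty(\calC)\to\Nj(\calP)$ the projection onto $\rmH_0$.

\section{The minimal model}\label{Sec: minimal}

In this section, we compute the homology of $\Nj_\infty(\calC)$. The key point is that the coefficient system $R$ is obtained by extension of scalars from $\bfk$ to $A$. Each $R_T$ is free over $A$, and we must find generating subspaces that are compatible with all the maps $R_{T/w}\to R_T$.

\subsection{Admissible monomials}\

Let $a=(a_v)$ be a family of nonnegative integers indexed by the vertices of $T$. Put $h^a=\prod_vh_v^{a_v}$ and $\supp a=\{v:a_v>0\}$. A leaf above $v$ is visible from $v$ if no vertex of $\supp a$ lies strictly between them. Let $l_a(v)$ be the number of leaves visible from $v$.

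\begin{defn}
The family $a$, or the monomial $h^a$, is admissible if $a_v<l_a(v)$ for all $v\in\supp a\cup\{o\}$. It is normal if $a_v<l_a(v)$ for all vertices $v$. Let $K_T\subset R_T$ be the $\bfk$-span of the admissible monomials.
\end{defn}

The normal monomials are an adaptation of the basis of \cite{FY04} to the rings $R_T$. We do not use any result from that paper.

\begin{prop}\label{Prop: basis}
The normal monomials form an $A$-basis of $R_T$ and a $\bfk$-basis of $K_T$. The spaces $K_T$ form a coefficient subsystem $K$ of $R$, concentrated in weights at most $n-1$, and there are isomorphisms of coefficient systems
\[
R\cong A\ot K,\qquad K\cong\bfk^{\Ch}.
\]
\end{prop}

\begin{proof}
We proceed in four steps.

\emph{Step 1: there are $|\Ch(T)|$ normal families.}
For a leaf $e$, put $G_e(z)=z$. For a vertex $v$, let $G_v(z)$ count the normal families on the subtree with lowest vertex $v$. A family contributes $z^{l_a(v)}$ if $a_v=0$, and $1$ otherwise. Write $H(z)=\prod_{e\in\inp(v)}G_e(z)=\sum_lH_lz^l$. When $l$ leaves are visible from $v$, the allowed values of $a_v$ are $0,\dots,l-1$. Thus
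\[
G_v(z)=\sum_{l\geqslant1}H_l\,(z^l+l-1),\qquad\text{so}\qquad G_v(1)=G_v'(1)=H'(1).
\]
Hence $G_e'(1)=G_e(1)$ for every node $e$, and the Leibniz rule gives $G_v(1)=|\inp(v)|\prod_{e\in\inp(v)}G_e(1)$. It follows that $G_o(1)=\prod_v|\inp(v)|$.

In the next two steps we use induction on $\nu(a)=\sum_va_v\operatorname{dist}(o,v)$. Given $a$ and $v$, let $W$ be the set of vertices $w\in\supp a$ strictly above $v$ such that no vertex of $\supp a$ lies strictly between $v$ and $w$. Every path from $v$ up to a leaf either meets $W$ or ends at a leaf visible from $v$.

\emph{Step 2: the normal monomials generate $R_T$ over $A$.}
Suppose that $a_v\geqslant l:=l_a(v)$ for some $v$. Apply \eqref{Eq: cut} to the union of $W$ and the visible leaves:
\[
h_v^{\,l}\prod_{w\in W}(h_w-h_v)\equiv0\pmod{(h_1,\dots,h_n)}.
\]
The monomial $h^a$ is divisible by $h_v^l\prod_{w\in W}h_w$. So modulo $(h_1,\dots,h_n)$ it is a linear combination, possibly empty, of monomials with smaller $\nu$. By induction and the graded Nakayama lemma, the normal monomials generate $R_T$. By Step~1 and Lemma~\ref{Lem: R}(i), they form an $A$-basis.

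\emph{Step 3: the normal monomials span $K_T$ over $\bfk$.}
Let $a$ be admissible but not normal. Then $l_a(v)=0$ for some $v\notin\supp a\cup\{o\}$. So $W$ meets every path from $v$ up to a leaf, and \eqref{Eq: cut} gives
\[
\prod_{w\in W}(h_w^{a_w}-h_v^{a_w})=0.
\]
This expresses $h^a$ as a signed sum of monomials $h^{a'}$, one for each nonempty $J\subset W$. Here $a'$ is obtained from $a$ by moving the exponents $a_w$, $w\in J$, to $v$. Clearly $\nu(a')<\nu(a)$. We claim that $a'$ is admissible. At $v$ we have
\[
l_{a'}(v)=\sum_{w\in J}l_a(w)>\sum_{w\in J}a_w=a'_v .
\]
For any other $u\in\supp a'\cup\{o\}$, the exponent at $u$ is unchanged, and so is the set of leaves visible from $u$. Indeed, if $u$ is below $v$, the leaves above $v$ are hidden from $u$ both for $a$ and for $a'$. Otherwise no exponent above $u$ has changed. This proves the claim, and the step follows by induction.

\emph{Step 4: conclusion.}
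Admissibility depends only on the positive exponents and on the sets of leaves above the vertices that carry them. So an admissible monomial for $T/w$ remains admissible for $T$, and $K$ is a coefficient subsystem. By Steps~2 and~3, multiplication $A\ot K\to R$ is an isomorphism.

The sets of leaves visible from the vertices of $\supp a\cup\{o\}$ partition $\{1,\dots,n\}$. Hence an admissible monomial has weight at most $n-1$.

Finally, specialize $h_i$ to $i\in\bfk$ for $1\leqslant i\leqslant n$. By Lemma~\ref{Lem: R}(ii), this identifies $K_T$ with $\bfk^{\Ch(T)}$, sending $h_v$ to the function $c\mapsto\ell_c(v)$. The identification commutes with the maps attached to contractions, because $\Ch(T)\to\Ch(T/w)$ preserves $\ell_c(e)$ for $e\neq w$.
\end{proof}

\subsection{The main theorem}\

We can now state the main result of the paper. The operad $\Nj(\calP)$ is augmented, and its bar construction inherits the weight grading.

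\begin{thm}\label{Thm: main}
Let $\calP$ be a reduced operad, $\calC$ a resolving cooperad for it, and $\calM=\Omega(\Perm^*\oH\calC)$.
\begin{enumerate}[(a)]
\item For all $n\geqslant1$ and $j\geqslant0$, there is an isomorphism of $\bfk[h_1,\dots,h_n]$-modules
\[
\rmH_j\big(\Nj_\infty(\calC)(n)\big)\cong\bfk[h_1,\dots,h_n]\ot\rmH_j(\calM(n)).
\]
In particular, $\Nj(\calP)(n)$ is a free module of rank $\dim\pre\calP(n)$.
\item The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\rho\colon\Nj_\infty(\calC)\to\Nj(\calP)$ is a quasi-isomorphism;
\item $\rmH_{>0}(\calM)=0$;
\item for every $n$, the homology of $\rmB\Nj(\calP)(n)$ is concentrated in weights $0$ and $n$.
\end{enumerate}
\item If $\calP$ is Koszul, these conditions are also equivalent to each of the following:
\begin{enumerate}[(i),start=4]
\item $\Nj_\infty(\calP^\ac)$ is the minimal model of $\Nj(\calP)$;
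\item $\Perm\oH\calP^!$ is Koszul.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Propositions~\ref{Prop: comparison}, \ref{Prop: strict} and \ref{Prop: basis}, we have $A$-linear chain maps
\begin{equation}\label{Eq: chain}
\Nj_\infty(\calC)(n)\xrightarrow{\ \sim\ }\Omega\calC[R]\cong A\ot\Omega\calC[K]\cong A\ot\Omega\calC[\bfk^{\Ch}],
\end{equation}
the first of which is a quasi-isomorphism. By \eqref{Eq: M}, the last complex is $A\ot\calM(n)$.

(b) The equivalence of (i) and (ii) follows from (a).

For (iii), note that every unary element of the augmentation ideals has positive weight. So in a fixed arity and weight, the bar constructions involve trees with a bounded number of vertices, and the filtrations below are finite. The bar construction of a free operad has the suspended generators as its reduced homology. Filtering by the total number of generators, we see that $\rmB\Nj_\infty(\calC)(n)$ has homology only in the weights where $\Nj_\infty(\calC)$ has generators of arity $n$, or its unit. These weights are $0$ and $n$. If (i) holds, then $\rmB\rho$ is a quasi-isomorphism, and (iii) follows.

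Suppose that (i) fails. Choose the smallest $n$, and then the smallest weight $k$, for which $\Nj_\infty(\calC)(n)$ has homology of positive degree in weight $k$. The part of weight $0$ is $\Omega\calC$, so $k\geqslant1$. The first two maps in \eqref{Eq: chain} preserve the weight, and $K$ has weights at most $n-1$, so $k\leqslant n-1$.

Consider $\rmB\rho$ in arity $n$ and weight $k$, filtered by the number of vertices. In a tree with at least two vertices, each vertex has either arity less than $n$, or arity $n$ and weight less than $k$. By the K\"unneth formula, $\rmB\rho$ induces a quasi-isomorphism on these graded pieces. On the piece with one vertex it is the suspension of $\rho$, which is not a quasi-isomorphism. Therefore $\rmB\rho$ is not a quasi-isomorphism in this arity and weight. Its source is acyclic there, since $0<k<n$. So its target is not acyclic, and (iii) fails.

(c) Condition (iii) does not involve $\calC$, so we may take $\calC=\calP^\ac$. Then (i) and (iv) are equivalent by Proposition~\ref{Prop: square zero}, and (ii) and (v) are equivalent by Lemma~\ref{Lem: Koszul}.
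\end{proof}

\begin{remark}
The isomorphism in (a) is not $\bbS_n$-equivariant in general, because of the specialization $h_i\mapsto i$. Condition (iii) depends only on the weight-graded operad $\Nj(\calP)$. When it fails, no choice of differential preserving the weight turns the free operad on the generators of $\Nj_\infty(\calC)$ into a weight-graded resolution of $\Nj(\calP)$.
\end{remark}

\begin{exam}
For $\calP=\Lie$ we have $\Perm\oH\calP^!=\Perm$, which is Koszul by \cite{CL01}. In view of Example~\ref{Ex: Lie}, this recovers \cite[Theorem 8.2]{SWZZ25}. In addition, $\Nj(\Lie)(n)$ is a free $\bfk[h_1,\dots,h_n]$-module of rank $n^{n-1}$. For $\Com$ and $\Ass$ the ranks are $n!$ and $(2n)!/(n+1)!$ respectively.
\end{exam}

\part{Applications}\label{Part3}

\section{Sufficient conditions and the classical operads}\label{Sec: sufficient}

In this section, we derive the conditions of Theorem~\ref{Thm: main} from freeness properties of $\calP$. We do not assume that $\calP$ is Koszul until Corollary~\ref{Cor: classical}.

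For an $\bbS$-module $Y$, put $Y^{(k)}(J)=Y(J\sqcup\{*_1,\dots,*_k\})$ and $Y'=Y^{(1)}$. The $\bbS$-module $\calP'$ is a right $\calP$-module. Substitution in the marked input makes it an associative algebra for the tensor product
\begin{equation}\label{Eq: tensor}
(Y\ot Z)(S)=\bigoplus_{S=S_1\sqcup S_2}Y(S_1)\ot Z(S_2),
\end{equation}
and each $\calP^{(k)}$ is a left module over this algebra.

\begin{thm}\label{Thm: sufficient}
The conditions of Theorem~\ref{Thm: main}(b) hold in each of the following cases:
\begin{enumerate}
\item[(R)] $\calP'$ is a free right $\calP$-module;
\item[(L)] $\calP^{(k)}$ is a free left $\calP'$-module for every $k\geqslant2$;
\item[(D)] $\calP=\Perm\oH\calP_0$, where $\calP_0$ is a reduced operad and $\calP_0^{(2)}$ is a free left $\calP_0'$-module.
\end{enumerate}
\end{thm}

Condition (R) is equivalent to the Poincar\'e-Birkhoff-Witt property for the associative enveloping algebras of $\calP$-algebras; see \cite{Kh18}, which builds on \cite{DT18}. The two lemmas below generalize, respectively, the description of free pre-Lie algebras as free modules in \cite{CL01} and the use of their freeness as Lie algebras, which was proved in \cite{Ch10}.

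\subsection{Decomposition along the chosen path}\

A family is a collection of complexes $V(S)$ indexed by the finite sets $S$ of positive integers. No symmetric group action is assumed. Families form a symmetric monoidal category under \eqref{Eq: tensor}, and for an $\bbS$-module $Y$ we put $Y\circ V=\bigoplus_kY(k)\ot_{\bbS_k}V^{\ot k}$. Let $X_i$ be the family equal to $\bfk$ on $\{i\}$ and to $0$ elsewhere, and let $X=\bigoplus_iX_i$.

Write $\calQ=\Omega\calC$. Constant functions on the sets $\Ch(T)$ give a morphism of dg operads $\calQ\to\calM$, so the family $\calM$ is a $\calQ$-algebra. For $u\in\calQ(J)$ and $j\in J$, let $u_j\in\calM(J)$ be $u$ tensored, tree by tree, with the indicator function of $\{c:\ell_c(o)=j\}$. The map $u\mapsto u_j$ is a chain map, and
\begin{equation}\label{Eq: split}
u=\sum_ju_j,\qquad (u\circ_jv)_i=u_j\circ_jv_i,\qquad (u\circ_jv)_{j'}=u_{j'}\circ_jv,
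\end{equation}
where $i$ is an input of $v$ and $j'\neq j$ is an input of $u$.

As a graded right $\calQ$-module, $\calQ'$ is free on the span $\Sigma$ of the decorated trees whose vertices all lie on the path from the root to the marked leaf, the trivial tree included. For a $\calQ$-algebra $V$ with $V(\emptyset)=0$, we therefore have $\calQ'\circ_\calQ V=\Sigma\circ V$ as graded families. Filtering by the arity in $\Sigma$ shows that a morphism of such algebras that is a quasi-isomorphism on all subsets of $S$ induces a quasi-isomorphism on $(\calQ'\circ_\calQ-)(S)$.

\begin{lem}\label{Lem: path}
There is an isomorphism of families of complexes
\[
\Phi\colon(\calQ'\circ_\calQ\calM)\ot X\longrightarrow\calM,\qquad u(z_1,\dots,z_k,*)\ot i\longmapsto u_*(z_1,\dots,z_k,i).
\]
For $p\in\calQ(k)$ and $z_1,\dots,z_k\in\calM$, all of degree $0$, it satisfies
\begin{equation}\label{Eq: derivation}
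\Phi^{-1}\big(p(z_1,\dots,z_k)\big)=\sum_{r=1}^kp(z_1,\dots,z_{r-1},*,z_{r+1},\dots,z_k)\cdot\Phi^{-1}(z_r).
\end{equation}
\end{lem}

\begin{proof}
The third identity in \eqref{Eq: split} shows that $\Phi$ is well defined, and the first two give \eqref{Eq: derivation}. A tree with a choice decomposes uniquely into the chosen path from the root, which ends at some leaf $i$, and the trees with choices grafted onto that path. So $\Phi$ maps $(\Sigma\circ\calM)\ot X$ bijectively onto $\calM$.
\end{proof}

Let $W$ be a family of vector spaces with $W(\emptyset)=0$, and put $U=\calP'\circ W$. A map $\iota\colon W\to U\ot X$ extends to the derivation
\[
\delta\colon\calP\circ W\to U\ot X,\qquad
\delta\big(p(w_1,\dots,w_k)\big)=\sum_rp(w_1,\dots,w_{r-1},*,w_{r+1},\dots,w_k)\cdot\iota(w_r).
\]

\begin{lem}\label{Lem: free}
If $W$ and $\iota$ can be chosen so that $\delta$ is bijective, then $\rmH_{>0}(\calM)=0$.
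\end{lem}

\begin{proof}
By induction on $|S|$, we construct maps $W(S)\to\calM(S)_0$ such that the induced morphism $f\colon\calQ\circ W\to\calM$ is a quasi-isomorphism on $S$. Suppose that this has been done for the proper subsets of $S$. By Lemma~\ref{Lem: path} and the remark preceding it, we get a quasi-isomorphism
\[
\big((\calQ'\circ W)\ot X\big)(S)\longrightarrow\calM(S),
\]
whose source involves $W$ only on proper subsets of $S$. Thus $\rmH_\bullet(\calM(S))=(U\ot X)(S)$, concentrated in degree $0$. Let $W(S)\to\calM(S)_0$ be any lift of $\iota$. By \eqref{Eq: derivation}, the map induced by $f$ on homology at $S$ is $\delta$, which is bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: sufficient}}\

\emph{Case (R).}
Write $\calP'=Y\circ\calP$ and lift $Y$ equivariantly to the degree $0$ part of $\calQ'$. This gives a quasi-isomorphism $Y\circ\calQ\to\calQ'$ of right dg $\calQ$-modules. Both modules are quasi-free on generators of nonnegative degree, so it is a homotopy equivalence. Hence $Y\circ\calM\to\calQ'\circ_\calQ\calM$ is a quasi-isomorphism, and Lemma~\ref{Lem: path} gives
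\[
\rmH_\bullet(\calM(S))\cong\bigoplus_{i\in S}\big(Y\circ\rmH_\bullet(\calM)\big)(S\setminus\{i\}).
\]
Since $Y$ lies in degree $0$, so does $\rmH_\bullet(\calM(S))$, by induction on $|S|$.

\smallskip
\emph{Case (L).}
Choose complements $G_k$ to the decomposable elements of the left modules $\calP^{(k)}$, stable under permutations of the marked inputs and of the other inputs. Then $\calP^{(k)}=\calP'\ot G_k$, with $G_1=\bfk\,\id$. We define $W=\bigoplus_iW_i$ recursively, writing $W_{>i}$ and $W_{\leqslant i}$ for the partial sums. Whatever the $W_i$ are, we have for each $i$
\[
U=\bigoplus_{k\geqslant0}(\calP^{(k+1)}\circ W_{>i})\ot_{\bbS_k}W_{\leqslant i}^{\ot k}.
\]
Put
\[
W_i=\Big(\bigoplus_{k\geqslant0}(G_{k+1}\circ W_{>i})\ot_{\bbS_k}W_{\leqslant i}^{\ot k}\Big)\ot X_i\ \subset\ U\ot X_i .
\]
This defines $W_i(S)$ in terms of the values of $W$ on proper subsets of $S$. Let $\iota$ be the inclusion. By construction, multiplication
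\begin{equation}\label{Eq: diagonal}
(\calP'\circ W_{>i})\ot W_i\longrightarrow U\ot X_i
\end{equation}
is bijective.

Since $W_i(S)=0$ unless $i\in S$, we have $W_i\ot W_i=0$. Singling out the factor of smallest index gives $\calP\circ W=\bigoplus_i(\calP'\circ W_{>i})\ot W_i$. The map $\delta$ sends the $i$-th summand into $\bigoplus_{j\geqslant i}U\ot X_j$, and its component in $U\ot X_i$ is \eqref{Eq: diagonal}. So $\delta$ is triangular with bijective diagonal blocks, and Lemma~\ref{Lem: free} applies.

\smallskip
\emph{Case (D).}
An operation of $\calP$ is an operation of $\calP_0$ with one selected input. Put $U_0=\calP_0'\circ W$. Then
\[
\calP\circ W=U_0\ot W,\qquad U=U_0\oplus\big((\calP_0^{(2)}\circ W)\ot W\big).
\]
In the first summand of $U$ the selected input is the marked one. In the second it carries the displayed factor $W$. Write $\calP_0^{(2)}=\calP_0'\ot G$, and define $W=\bigoplus_{r\geqslant0}W_r\subset U\ot X$ recursively by
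\[
W_0=X,\qquad W_{r+1}=(G\circ W)\ot W_r\ot X .
\]
Then $U\ot X=\bigoplus_rZ_r$, where $Z_0=U_0\ot X$ and $Z_{r+1}=(\calP_0^{(2)}\circ W)\ot W_r\ot X$. Multiplication $U_0\ot W_r\to Z_r$ is bijective.

Consider $p(w_1,\dots,w_k)$ with the first input selected and $w_1\in W_r$. The first term of $\delta(p(w_1,\dots,w_k))$ is its image under this multiplication. In all other terms the selected input still carries $w_1$, so they lie in $Z_{r+1}$. On each set $S$ only finitely many $r$ occur. Thus $\delta$ is again triangular and bijective, and Lemma~\ref{Lem: free} applies. \qed

\subsection{The classical operads}\

\begin{cor}\label{Cor: classical}
The dg operad $\Nj_\infty(\calP^\ac)$ is the minimal model of $\Nj(\calP)$ when $\calP$ is any of
\[
\Lie,\ \Ass,\ \Com,\ \Pois,\ \PreLie,\ \Zinb,\ \Leib,\ \Perm,\ \Dias,\ \Dend .
\]
\end{cor}

\begin{proof}
All these operads are Koszul \cite[Chapter 13]{LV12}.

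We first check (L) for $\Com$, $\Ass$, $\Lie$ and $\Pois$. Freeness over a connected graded algebra amounts to the vanishing of $\mathrm{Tor}_1$, and in characteristic $0$ this can be tested on Schur functors. So it suffices to show that $\calP^{(k)}(V)$ is a free $\calP'(V)$-module for every vector space $V$. Here $\calP^{(k)}(V)$ is the part of the free algebra on $V$ and $*_1,\dots,*_k$ that is multilinear in the $*_i$.
\begin{itemize}
\item For $\Com$, it is free of rank one over $S(V)$.
\item For $\Ass$, it is free over $T(V)\ot T(V)^{\mathrm{op}}$ on the words that begin and end with a marked letter.
\item For $\Lie$, Lazard elimination gives $\Lie^{(k)}(V)=\Lie(k)\ot T(V)^{\ot k}$, with the diagonal action of the Hopf algebra $\Lie'(V)=T(V)$. The tensor product of a free module with any module is free.
\item For $\Pois$, Lazard elimination gives
\[
\Pois^{(k)}(V)=S(\Lie(V))\ot\Pois(k)\ot T(V)^{\ot k},\qquad \Pois'(V)=S(\Lie(V))\ot T(V).
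\]
The factor $S(\Lie(V))$ acts by multiplication and $T(V)$ acts by iterated brackets. As before, $\Pois(k)\ot T(V)^{\ot k}$ is free over $T(V)$, and any basis of it is a basis of $\Pois^{(k)}(V)$ over $\Pois'(V)$.
\end{itemize}
Consequently (D) holds for $\Perm=\Perm\oH\Com$, $\Dias=\Perm\oH\Ass$ and $\Leib=\Perm\oH\Lie$.

Khoroshkin \cite{Kh18} proved that $\PreLie$ and $\Zinb$ satisfy (R). Finally, $\Perm\oH\Dend^!=\Perm\oH\Dias$ is the Koszul dual of the operad for quadri-algebras, which is Koszul by \cite{Val08}. The corollary now follows from Theorems~\ref{Thm: sufficient} and~\ref{Thm: main}.
\end{proof}

\begin{remark}
The operads $\Pois$, $\Perm$ and $\Leib$ do not satisfy (R) \cite{Kh18}, so the Poincar\'e-Birkhoff-Witt property is not necessary. For several operads in the list, condition (v) was already known; see \cite[Proposition 2.7]{Lu26} for the Poisson case.
\end{remark}

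\section{A computational example: nilpotent operads}\label{Sec: nilpotent}

In this section, we exhibit an explicit obstruction to the conditions of Theorem~\ref{Thm: main}.

\begin{prop}\label{Prop: obstruction}
Let $k\geqslant2$ be minimal with $\calP(k)\neq0$. Suppose that there are nonzero operations $\mu\in\calP(k)$ and $u,a_1,\dots,a_k\in\overline{\calP}$ such that
\[
u\circ_1\mu=0\qquad\text{and}\qquad\mu\circ_ia_i=0\quad(1\leqslant i\leqslant k).
\]
Then the conditions of Theorem~\ref{Thm: main}(b) fail. In particular, they fail whenever $\overline{\calP}\neq0$ and $\calP(n)=0$ for all large $n$.
\end{prop}

\begin{proof}
Take $\calC=\rmB\calP$. Let $\widetilde{\calO}$ be the quotient of $\Nj_\infty(\calC)$ obtained by replacing $\Omega\calC$ with $\calP$. As a graded operad, it is the coproduct of $\calP$ and the free operad on the $\sN(c)$.

The quotient map is a quasi-isomorphism. To see this, filter by the number of generators $\sN(c)$, which is bounded by the weight. Every term of $L^tB_t$ contains at least two of them. So the associated graded complex of $\Nj_\infty(\calC)$ is a sum of tensor products of components of $\Omega\calC$ and $\calC$, and the K\"unneth formula applies.

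By the choice of $k$, we have $\calC(j)=0$ for $1<j<k$ and $\calC(k)=s\calP(k)$. Hence $\partial\sN(s\mu)=\pm\tau(\mu)$ in $\widetilde{\calO}$, and the part of weight $k$ of $\widetilde{\calO}$ lies in degrees $0$ and $1$. Consider the nonzero element
\[
z=u\circ_1\big(\sN(s\mu)(a_1,\dots,a_k)\big),
\]
which has weight $k$ and degree $1$. We have
\[
\tau(\mu)=\sum_{J\subset\{1,\dots,k\}}(-h_0)^{k-|J|}\Big(\prod_{i\in J}h_i\Big)\mu .
\]
In $\partial z$, the term with $J=\{1,\dots,k\}$ contains $u\circ_1\mu$, and every other term contains $\mu\circ_ia_i$ for some $i\notin J$. So $z$ is a cycle. It is not a boundary, since there is nothing of degree $2$ in weight $k$. Thus (i) fails.

For the last assertion, take $u$ and all the $a_i$ to be nonzero operations of the largest possible arity.
\end{proof}

\begin{cor}
There is a binary Koszul operad $\calP$ for which $\Nj_\infty(\calP^\ac)$ is not a resolution of $\Nj(\calP)$.
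\end{cor}

\begin{proof}
Let $\calP$ be generated by one commutative product, with all products of three elements equal to zero. Its Koszul dual is a free operad, so $\calP$ is Koszul. Proposition~\ref{Prop: obstruction} applies with $u=a_1=a_2=\mu$, and gives a nonzero class of degree $1$ in arity $5$ and weight $2$.
\end{proof}

Vallette \cite{Val08} used a nilpotent operad of this kind to show that Manin products do not preserve the Koszul property. By Theorem~\ref{Thm: main}(c), the failure of the Koszul property for $\Perm\oH\calP^!$ is the only obstruction to extending the minimal model of \cite{SWZZ25} to a Koszul operad $\calP$.

\begin{thebibliography}{SWZZ25}

\bibitem[BBGN13]{BBGN13} C. Bai, O. Bellier, L. Guo and X. Ni, Splitting of operations, Manin products, and Rota-Baxter operators, Int. Math. Res. Not. (2013), 485--524.

\bibitem[BBZ26]{BBZ26} I. Basdouri, T. Ben Massoud and A. Zahari, Nijenhuis Lie $n$-algebras, arXiv:2610.37698.

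\bibitem[CGM00]{CGM00} J. F. Cari\~nena, J. Grabowski and G. Marmo, Quantum bi-Hamiltonian systems, Internat. J. Modern Phys. A 15 (2000), 4797--4810.

\bibitem[Ch10]{Ch10} F. Chapoton, Free pre-Lie algebras are free as Lie algebras, Canad. Math. Bull. 53 (2010), 425--437.

\bibitem[CL01]{CL01} F. Chapoton and M. Livernet, Pre-Lie algebras and the rooted trees operad, Int. Math. Res. Not. (2001), 395--408.

\bibitem[CWZ26]{CWZ26} J. Chen, K. Wang and G. Zhou, Deformations and homotopy theory of Rota-Baxter Lie algebras, arXiv:2608.17790.

\bibitem[Das26]{Das26} A. Das, Nijenhuis Lie $2$-algebras, arXiv:2606.19955.

\bibitem[DSV16]{DSV16} V. Dotsenko, S. Shadrin and B. Vallette, Pre-Lie deformation theory, Mosc. Math. J. 16 (2016), 505--543.

\bibitem[DT18]{DT18} V. Dotsenko and P. Tamaroff, Endofunctors and Poincar\'e-Birkhoff-Witt theorems, arXiv:1804.06485.

\bibitem[DCV13]{DCV13} G. C. Drummond-Cole and B. Vallette, The minimal model for the Batalin-Vilkovisky operad, Selecta Math. 19 (2013), 1--47.

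\bibitem[FY04]{FY04} E. M. Feichtner and S. Yuzvinsky, Chow rings of toric varieties defined by atomic lattices, Invent. Math. 155 (2004), 515--536.

\bibitem[Gub26]{Gub26} V. Gubarev, Free Poisson Rota-Baxter algebra, arXiv:2604.20412.

\bibitem[Kh18]{Kh18} A. Khoroshkin, PBW property for associative universal enveloping algebras over an operad, arXiv:1807.05873.

\bibitem[KM90]{KM90} Y. Kosmann-Schwarzbach and F. Magri, Poisson-Nijenhuis structures, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 35--81.

\bibitem[LG12]{LG12} P. Lei and L. Guo, Nijenhuis algebras, NS algebras and N-dendriform algebras, arXiv:1210.1821.

\bibitem[LSZB16]{LSZB16} J. Liu, Y. Sheng, Y. Zhou and C. Bai, Nijenhuis operators on $n$-Lie algebras, Commun. Theor. Phys. 65 (2016), 659--670.

\bibitem[LV12]{LV12} J.-L. Loday and B. Vallette, Algebraic Operads, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Lu26]{Lu26} D. Lu, Properties, deformation quantizations and bialgebras for dual pre-Poisson algebras, arXiv:2601.11017.

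\bibitem[Nij51]{Nij51} A. Nijenhuis, $X_{n-1}$-forming sets of eigenvectors, Indag. Math. 13 (1951), 200--212.

\bibitem[SWZZ24]{SWZZ24} C. Song, K. Wang, Y. Zhang and G. Zhou, Deformations and homotopy theory of Nijenhuis associative algebras, arXiv:2412.17253.

\bibitem[SWZZ25]{SWZZ25} C. Song, K. Wang, Y. Zhang and G. Zhou, Deformations of Nijenhuis Lie algebras and Nijenhuis Lie algebroids, arXiv:2503.22157.

\bibitem[Val08]{Val08} B. Vallette, Manin products, Koszul duality, Loday algebras and Deligne conjecture, J. Reine Angew. Math. 620 (2008), 105--164.

\bibitem[WZ24]{WZ24} K. Wang and G. Zhou, The minimal model of Rota-Baxter operad with arbitrary weight, arXiv:2203.02960.

\end{thebibliography}

\end{document}
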